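\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label=(\alph*)}

\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\OO{\mathbb{O}}
\newcommand\one{\mathbf{1}}
\newcommand\Heis{\mathcal{H}\mathit{eis}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\up{{\uparrow}}
\newcommand\dn{{\downarrow}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

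\title{Ideals and simple module categories of Heisenberg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the tensor ideals of the Frobenius Heisenberg category $\Heis_{F,k}$, for every symmetric Frobenius algebra $F$ over a field and every $k \ne 0$. They correspond to the ideals of the ring of central bubbles, and this determines the kernel of every categorical action. When $F$ is the ground field, algebraically closed of characteristic zero, we also treat $k=0$. In that setting, and for all $k$, we classify the simple module categories with finite-dimensional morphism spaces. No highest weight object is assumed to exist. These module categories are indexed by Weyl group orbits of monic rational functions of degree $k$.
\end{abstract}

\maketitle

\section{Introduction}

The Heisenberg category of Khovanov \cite{Kho14} records natural transformations between compositions of induction and restriction for the symmetric groups. Versions involving a Frobenius algebra \cite{CL12,RS17} and other central charges \cite{MS18,Bru18} were combined by Savage \cite{Sav19} into one family $\Heis_{F,k}$. Brundan, Savage and Webster then proved basis theorems and computed Grothendieck rings \cite{BSW21,BSW23}.

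Two facts govern the representation theory of the Heisenberg algebra at nonzero central charge: the algebra is simple, and Fock space is its only irreducible module with a vacuum vector. Less is known for the categories. Particular actions have been shown to be faithful, usually on the way to a basis theorem, while the most natural action of $\Heis_{F,k}$ can have a kernel (see \cite[Rem.~8.11]{RS17} and \cite[\S1]{BSW21}). Uniqueness theorems for categorical actions go back to Chuang and Rouquier \cite{CR08,Rou08}, and they reach Heisenberg categories through \cite{BSW20}. However, they concern categories with a highest or lowest weight object. Many standard Heisenberg actions, such as those on $\mathfrak{gl}(m|n)$-modules, have no such object.

In the current paper, we describe all tensor ideals of $\Heis_{F,k}$ for symmetric $F$ and $k \neq 0$. For the trivial Frobenius algebra in characteristic zero, we also treat $k=0$, and we classify the simple module categories with finite-dimensional morphism spaces.

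Fix a field $\kk$ and an integer $k$. Let $F$ be a symmetric Frobenius algebra, ungraded and purely even, with trace $\tr$, basis $B$, and dual basis $\{b^\vee : b \in B\}$. Write $Z(F)$ for its center, and let
\[
  h \colon F \to Z(F), \qquad h(f) = \sum_{b \in B} b f b^\vee,
\]
be the Higman map.

\begin{defin}[{\cite[Def.~1.1]{Sav19}}]
The strict $\kk$-linear monoidal category $\Heis_{F,k}$ is generated by objects $\up$, $\dn$ and by the following morphisms: a \emph{dot} $x \in \End \up$, \emph{tokens} $f \in \End \up$ for $f \in F$, a \emph{crossing} $s \in \End(\up\up)$, a cup $\eta \colon \one \to \dn\up$, and a cap $\varepsilon \colon \up\dn \to \one$. There are three sets of relations.
\begin{enumerate}
  \item The dot and tokens define an algebra homomorphism $F[x] \to \End \up$. The crossing satisfies $s^2=1$ and the braid relation, tokens slide through it, and
  $(x \otimes 1)s - s(1 \otimes x) = \sum_b b^\vee \otimes b$.
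  \item The cup and cap satisfy the adjunction relations.
  \item Let $t \colon \up\dn \to \dn\up$ be the mate of $s$, and let $0 \le r < |k|$ and $b \in B$ vary. If $k \ge 0$, then $t$ and the $\varepsilon (bx^r \otimes 1)$ form an isomorphism $\up\dn \cong \dn\up \oplus \one^{\oplus k \dim F}$. If $k<0$, then $t$ and the $(1 \otimes bx^r)\eta$ form an isomorphism $\up\dn \oplus \one^{\oplus |k| \dim F} \cong \dn\up$.
\end{enumerate}
\end{defin}

A \emph{tensor ideal} is a family of subspaces $\cI(X,Y) \subseteq \Hom(X,Y)$ that is stable under composing and tensoring with arbitrary morphisms on either side. The ring of \emph{central bubbles} is
\[
  Z = \{ z \in \End \one : z \otimes 1_X = 1_X \otimes z \text{ for all objects } X \}.
\]
The results stated in this introduction are proved in Section~\ref{sec:proofs}.

\begin{theo} \label{theo:ideals}
Suppose $k \ne 0$. Every tensor ideal $\cI$ of $\Heis_{F,k}$ is generated by $\cI \cap Z$, and $\cI \mapsto \cI \cap Z$ is a bijection from the tensor ideals of $\Heis_{F,k}$ to the ideals of $Z$.
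\end{theo}

\begin{cor} \label{cor:kernel}
Suppose $k \ne 0$. If $\Heis_{F,k}$ acts on a nonzero $\kk$-linear category, and $Z$ acts through a character $\zeta \colon Z \to \kk$, then the kernel of the action is generated by the elements $z - \zeta(z)$, $z \in Z$.
\end{cor}

This applies to the action on modules over cyclotomic wreath product algebras described in \cite[\S1]{Sav19}. Indeed, a central bubble acts on each regular module $\up^n \kk$ by the scalar by which it acts on $\kk$. In particular, the corollary accounts for all relations among the diagrammatic natural transformations for symmetric groups, in any characteristic.

Let $O_r(f) \in \End \one$ denote the counterclockwise bubble with token $f$ and $r-k-1$ dots. We will identify $Z$ with the ring of invariants of a commutative group scheme acting on $\End \one$. In characteristic zero, the answer is as follows. (The case $k>0$ is obtained by reflecting diagrams.)

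\begin{theo} \label{theo:center}
Suppose $\kk$ has characteristic zero and $k<0$. Then $Z$ is the polynomial algebra on the $O_1(f)$, for $f$ in a basis of $F/[F,F]$, and the $O_r(f)$, for $r \ge 2$ and $f$ in a basis of $(\ker h)/[F,F]$.
\end{theo}

For the remaining results, $\kk$ is algebraically closed of characteristic zero and $F=\kk$, with $\tr(1)=1$. We write $\Heis_k = \Heis_{\kk,k}$ and $O_r = O_r(1)$. For $\delta \in \kk$, let $\Heis_k(\delta)$ be the quotient by the relation $O_1 = \delta$. Thus $\Heis_{-1}(0)$ is Khovanov's category, and $\Heis_0(\delta)$ is the affine oriented Brauer category of \cite{BCNR17}, reflected in a vertical axis. When $\delta = m-n$, the latter acts on $\mathfrak{gl}(m|n)$-supermodules, with $\up$ acting by tensoring with the natural representation (see, for example, \cite{McS23}).

\begin{theo} \label{theo:zero}
If $k \ne 0$ or $\delta \notin \Z$, then $\Heis_k(\delta)$ has no nonzero proper tensor ideals. If $\delta \in \Z$, the nonzero proper tensor ideals of $\Heis_0(\delta)$ are the kernels of its actions on $\mathfrak{gl}(m|n)$-supermodules, for $m-n=\delta$. They form a strictly decreasing chain.
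\end{theo}

A \emph{module category} will be an additive, idempotent complete, $\kk$-linear category with a $\kk$-linear action of $\Heis_k$. It is \emph{Hom-finite} if its morphism spaces are finite dimensional. An \emph{ideal} of a module category is an ideal of morphisms that is stable under $\up$ and $\dn$. A module category is \emph{simple} if it is nonzero and has no nonzero proper ideals. This is the analogue of the simple transitive $2$-representations of Mazorchuk and Miemietz \cite{MM16}.

The algebra $\End \one$ is freely generated by $O_1, O_2, \dotsc$ \cite[Th.~1.6]{Bru18}. So we may regard a series $\chi = u^k + \chi_1 u^{k-1} + \chi_2 u^{k-2} + \dotsb$ over $\kk$ as the character $O_r \mapsto \chi_r$. For $a \in \End X$, let $\cl_X(a) \in \End \one$ be obtained by closing all strands to the left. Following the universal construction of \cite{BHMV95}, put
\[
  \cN_\chi(X,Y) = \{ a \colon X \to Y : \chi(\cl_X(a'a)) = 0 \text{ for all } a' \colon Y \to X \}.
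\]
Let $\cL(\chi)$ be the additive Karoubi envelope of $\Heis_k/\cN_\chi$.

If $\chi = \prod_{i \in \kk} (u-i)^{\lambda_i}$ is a monic rational function and $i \in \kk$, define
\[
  r_i \chi = \chi \cdot \left( \frac{(u-i-1)(u-i+1)}{(u-i)^2} \right)^{\lambda_i}.
\]
Let $W$ be the group generated by the $r_i$. In terms of the function $\rho(i) = \sum_{j \ge 0} \lambda_{i+j}$, the reflection $r_i$ interchanges $\rho(i)$ and $\rho(i+1)$. Thus $W$ acts by the finitary permutations of $\kk$ that preserve the cosets of $\Z$.

\begin{theo} \label{theo:simples}
The simple Hom-finite module categories over $\Heis_k$ are, up to equivalence, exactly the $\cL(\chi)$ for $\chi$ a monic rational function of degree $k$. Two of these, $\cL(\chi)$ and $\cL(\chi')$, are equivalent if and only if $\chi' \in W\chi$.
\end{theo}

\begin{cor} \label{cor:factors}
Let $M$ be an indecomposable object of any Hom-finite module category over $\Heis_k$. The full module subcategory generated by $M$ has a unique maximal ideal. The quotient is equivalent to $\cL(\chi)$ for a unique orbit $W\chi$.
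\end{cor}

When $\chi = 1/m(u)$ for a polynomial $m$, the category $\cL(\chi)$ is the familiar one of projective modules over degenerate cyclotomic Hecke algebras. Most orbits contain no function of this form. For instance, the functions $(u-t+1)/((u-t)(u+1))$, $t \notin \Z$, give simple module categories over Khovanov's category that are not equivalent to the one coming from symmetric groups.

The proof of Theorem~\ref{theo:ideals} uses the fact that, when $k \neq 0$, a curl lowers the degree of a polynomial in the dot and preserves its leading coefficient. This allows us to extract the coefficients of any element of a tensor ideal. For Theorem~\ref{theo:simples}, the main step is to find an object of extremal weight, in the spirit of Kashiwara's extremal vectors \cite{Kas94}. We do this by evaluating a nest of circles in two ways. It is an iterated residue, which vanishes for degree reasons, and it also detects a positive multiplicity. Once an extremal object is found, we adapt Rouquier's argument for highest weight objects \cite[\S5.1]{Rou08}.

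We do not treat superalgebras or nontrivial Nakayama automorphisms, and we do not classify simple module categories in positive characteristic. Theorem~\ref{theo:simples} does not extend verbatim to nonsemisimple $F$. For $F = \kk[c]/(c^2)$ and $k=0$, any faithful representation of a finite group $\Gamma$ makes $\operatorname{Rep} \Gamma$ a simple module category on which $x$ and $c$ act as zero. The bubbles see only the dimension of the representation.

\section{Consequences of the curl relation}

\subsection{Closures and bubbles} \label{subsec:closures}

In this subsection, either $k<0$ or $F=\kk$. Since $F$ is symmetric, $\Heis_{F,k}$ is strictly pivotal \cite[Th.~1.3]{Sav19}. For $a \colon XY \to XY'$, let $\cl_X(a) \colon Y \to Y'$ be the left partial trace, which closes the strands of $X$ to the left. We abbreviate $\cl_\up$ to $\cl$. Strands are numbered from right to left. Thus $x_j$ is a dot on strand $j$, and $s_j$ crosses strands $j$ and $j+1$.

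Moving a token around a circle shows that $O_r$ vanishes on $[F,F]$. Hence the series
\[
  \OO(u) = \sum_{r \ge 0} \sum_{b \in B} b^\vee \otimes O_r(b)\, u^{k-r}
\]
has coefficients in $Z(F) \otimes \End \one$. Put $\theta = \sum_b b^\vee \otimes h(b)$. The form $\tr(h(f)f')$ is symmetric, so $\theta$ is a symmetric tensor. It therefore lies in $h(F) \otimes h(F)$, and its contractions against linear functionals span $h(F)$. Note that $h(F)$ is an ideal of $Z(F)$.

By \cite[Th.~1.3]{Sav19}, we have $O_0(f) = \tr(f)$ and $O_r(f) = 0$ for $r<0$. Moreover, for $f \in F$, $a \ge 0$ and $p \in F[x]$,
\begin{gather}
  \cl(fx^a) = O_{a+k+1}(f), \label{eq:bubble} \\
  \cl \big( (p \otimes 1) s \big) = [p(x) \OO(x)]_+, \label{eq:curl} \\
  1_\up \otimes \OO(u) = (\OO(u) \otimes 1_\up) \left( 1 - \theta (u-x)^{-2} \right). \label{eq:slide}
\end{gather}
In the curl relation \eqref{eq:curl}, the bracket $[\ ]_+$ discards negative powers of $x$, and the bubbles lie to the left of the strand. In the bubble slide \eqref{eq:slide}, the first factor of $\theta$ multiplies the series and the second is a token. (For $k \ge 0$, one obtains \eqref{eq:slide} by inverting the clockwise bubble slide.)

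Let $\Lambda$ be the free commutative algebra on symbols $O_r(f)$, $r \ge 1$, depending linearly on $f \in F/[F,F]$. Put
\[
  P_n = \Lambda \otimes \big( F[x]^{\otimes n} \rtimes S_n \big).
\]
Define a linear map $\ev \colon P_n \to \End(\up^n)$ by sending $z \otimes pw$, for $p \in F[x]^{\otimes n}$ and $w \in S_n$, to the diagram of $w$ with $p$ on top and with the bubbles $z$ on the far right.

\begin{lem} \label{lem:span}
The map $\ev$ is surjective. Every object of $\Heis_{F,k}$ is a summand of a direct sum of objects $\dn^m \up^n$.
\end{lem}

\begin{proof}
The first claim is the easy half of the basis theorem of \cite{BSW21}, and its proof works over any field. Induct on the number of crossings. Modulo diagrams with fewer crossings, the relations of \cite[Th.~1.2, Th.~1.3]{Sav19} allow us to slide dots and tokens, apply braid moves, cancel double crossings, and discard curls. This leaves a decorated permutation together with circles. Bubble slides separate the circles and move them to the right, and the infinite grassmannian relations express clockwise bubbles in terms of counterclockwise ones.

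The second claim holds because $\up\dn$ is a summand of the direct sum of $\dn\up$ and some copies of $\one$.
\end{proof}

Bending strands to the left identifies $\Hom(X,Y)$ with $\Hom(\one, X^*Y)$. It also identifies $\Hom(\one,\dn^m\up^n)$ with $\Hom(\up^m,\up^n)$, which is zero unless $m=n$. So a tensor ideal $\cI$ is generated by the spaces $\cI(\up^n,\up^n)$.

\subsection{Extracting coefficients}

For the rest of this section, $k = -\ell < 0$ and $\cI$ is a tensor ideal. Grade $P_n$ by giving $O_r(f)$ degree $r$, each dot degree $1$, and tokens and permutations degree $0$. Let $E_n^d \subseteq \End(\up^n)$ be the image of the elements of degree at most $d$.

Dots slide through crossings modulo lower terms of this filtration, so $\ev$ is multiplicative modulo lower terms. By \eqref{eq:slide}, bubbles also slide across strands modulo lower terms. Let $I_n \subseteq P_n$ be the graded subspace whose part of degree $d$ consists of the $\varphi$ with $\ev(\varphi) \in \cI + E_n^{d-1}$. Then $I_n$ is a two-sided ideal of $P_n$, and it contains $I_0 P_n$.

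We define two kinds of homogeneous $\Lambda$-linear maps. The map $K_j \colon P_n \to P_n$ acts on $(p_n \otimes \dotsb \otimes p_1) w$ by replacing $p_j$ with $[p_j(x)\OO(x)]_+$. The map $T \colon P_n \to \Lambda$ is given by
\[
  T\big( (f_n x^{a_n} \otimes \dotsb \otimes f_1 x^{a_1}) w \big) = \delta_{w,1} \prod_{j=1}^n O_{a_j - \ell + 1}(f_j).
\]

\begin{lem} \label{lem:operators}
We have $K_j(I_n) \subseteq I_n$ and $T(I_n) \subseteq I_0$.
\end{lem}

\begin{proof}
It suffices to realize each map, modulo lower terms, by an operation on morphisms that preserves $\cI$. Since $I_n$ is stable under left multiplication by permutations, we may take $j=n$. Put $y = s_1 \dotsm s_{n-1}$, and consider the operation
\[
  \varphi \mapsto y^{-1} \cl \big( (\varphi \otimes 1_\up)\, y s_n \big), \qquad \varphi \in \End(\up^n).
\]
Let $\varphi = \ev(z \otimes (p_n \otimes \dotsb \otimes p_1) w)$, where the argument is homogeneous of degree $d$. By \eqref{eq:slide}, $z \otimes 1_\up$ is a sum of terms $q \otimes z'$ with $q \in F[x]$. One of these is $1 \otimes z$, and the others have lower degree. Since $(w \otimes 1_\up) y s_n = y s_n (1_\up \otimes w)$, the term $q \otimes z'$ contributes
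\[
  \Big( y^{-1} (p_{n-1} \otimes \dotsb \otimes p_1 \otimes q)\, y \, \big( \cl((p_n \otimes 1)s) \otimes 1^{\otimes (n-1)} \big)\, w \Big) \otimes z'.
\]
By \eqref{eq:curl}, this lies in $E_n^{d-\ell-1}$ for the terms of lower degree. For the term $1 \otimes z$, it is congruent modulo $E_n^{d-\ell-1}$ to the evaluation of $K_n(z \otimes (p_n \otimes \dotsb \otimes p_1) w)$.

To treat $T$, apply $\cl$ to the same $\varphi$. If $w(n)=n$, then strand $n$ becomes the bubble \eqref{eq:bubble}, and the result lies in $E_{n-1}^{d-\ell+1}$. Otherwise $w = w' s_{n-1} w''$ with $w',w'' \in S_{n-1}$. Then we obtain a curl, and the result lies in the smaller space $E_{n-1}^{d-\ell}$. Closing all $n$ strands therefore induces $T$.
\end{proof}

Let $B_n$ be the basis of $F[x]^{\otimes n} \rtimes S_n$ formed by the elements $(b_n x^{a_n} \otimes \dotsb \otimes b_1 x^{a_1}) w$ with $b_j \in B$.

\begin{prop} \label{prop:coefficients}
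If $\sum_{\beta \in B_n} \ev(\beta) \otimes z_\beta \in \cI$, with $z_\beta \in \End \one$, then every $z_\beta$ lies in $\cI$. In particular, $\cI$ is generated by $\cI(\one,\one)$.
\end{prop}

\begin{proof}
We first show that $I_n = I_0 P_n$. Write $\varphi \in I_n$ as $\sum_a x_1^{a_1} \dotsm x_n^{a_n} \varphi_a$, where the $\varphi_a$ involve no dots. Let $a = (a_1,\dotsc,a_n)$ be lexicographically largest with $\varphi_a \ne 0$.

Let $L_j$ be left multiplication by $x_j^{\ell-1}$ followed by $K_j$. Since the leading term of $\OO(x)$ is $x^{-\ell}$, the operator $L_j$ kills elements of degree zero in $x_j$. On other elements, it lowers the degree in $x_j$ by one and preserves the leading coefficient. By Lemma~\ref{lem:operators},
\[
  \varphi_a = L_n^{a_n} \dotsm L_1^{a_1} \varphi \in I_n.
\]
The coefficient of $(b_n \otimes \dotsb \otimes b_1)w$ in $\varphi_a$ is
\[
  T\big( (b_n^\vee x^{\ell-1} \otimes \dotsb \otimes b_1^\vee x^{\ell-1})\, \varphi_a w^{-1} \big) \in I_0.
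\]
So $\varphi_a \in I_0P_n$. Subtracting the term indexed by $a$ and repeating gives $\varphi \in I_0P_n$.

Now lift the $z_\beta$ to $\Lambda$, and induct on the degree $d$ of $\sum_\beta z_\beta \otimes \beta \in P_n$. The top component of this element lies in $I_n = I_0P_n$. Hence there are $z'_\beta \in \Lambda$, with $\ev(z'_\beta) \in \cI$, such that $\sum_\beta (z_\beta - z'_\beta) \otimes \beta$ has degree less than $d$. Its evaluation still lies in $\cI$, so the induction hypothesis applies. The last statement follows from Lemma~\ref{lem:span}.
\end{proof}

\subsection{Bubble slides as translations} \label{subsec:group}

The trace identifies $Z(F)$ with the dual of $F/[F,F]$. Thus the series $u^{-k}\OO(u)$ identifies $\Lambda$ with the coordinate ring of the commutative affine group scheme $G$ given by
\[
  G(A) = 1 + u^{-1} (Z(F) \otimes A)[[u^{-1}]].
\]
Take $A = Z(F)[x]$, and put
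\[
  g = 1 - \theta(u-x)^{-2} \in G(A).
\]
Let $H$ be the smallest closed subgroup scheme of $G$ with $g \in H(A)$. It acts on $\Lambda$ by translation. Let $\tau$ be the $A$-linear automorphism of $\Lambda \otimes A$ that multiplies $\OO(u)$ by $g^{-1}$. Then \eqref{eq:slide} says that
\begin{equation} \label{eq:translate}
  \ev(z) \otimes 1_\up = \ev(\tau(z)), \qquad z \in \Lambda.
\end{equation}

\begin{lem} \label{lem:stable}
The preimage $\mathfrak{b} \subseteq \Lambda$ of $\cI(\one,\one)$ is $H$-stable. In particular, $H$ acts on $\End \one$. Moreover, $Z = (\End \one)^H$.
\end{lem}

\begin{proof}
By \eqref{eq:translate} and Proposition~\ref{prop:coefficients}, $\tau$ maps $\mathfrak{b} \otimes A$ into itself. So does $\tau^{-1} = \sum_{j \ge 0} (1-\tau)^j$, the sum being locally finite because $1-\tau$ lowers the degree in $\Lambda$. The stabilizer of $\mathfrak{b}$ is therefore a closed subgroup scheme containing $g$, and so it contains $H$. Taking $\cI=0$ gives the action on $\End \one$.

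By Proposition~\ref{prop:coefficients} for $\cI = 0$, an element $z \in \End \one$ satisfies $z \otimes 1_\up = 1_\up \otimes z$ if and only if it is fixed by $g$, or equivalently by $H$. Rotating this relation gives the same relation for $\dn$.
\end{proof}

\section{Weights of module categories}

In this section, $F=\kk$ and $\kk$ is algebraically closed of characteristic zero. Thus $\theta=1$.

\subsection{Cyclic module categories}

Let $N$ be an object of a module category $\cC$, and let $X$ be an object of $\Heis_k$. The cups and caps define a closure $\cl_X \colon \End(XN) \to \End N$. Call a morphism $XN \to YN$ \emph{diagrammatic} if it is the value at $N$ of a morphism $X \to Y$ in $\Heis_k$. By pivotality,
\begin{equation} \label{eq:cyclic}
  \cl_X(\varphi a) = \cl_Y(a \varphi)
\end{equation}
whenever $a \colon XN \to YN$ is diagrammatic and $\varphi \colon YN \to XN$ is arbitrary.

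Let $\cD(N)$ be the additive Karoubi envelope of the quotient of $\Heis_k$ by the morphisms that vanish at $N$. It is a module category, with a faithful module functor to $\cC$ sending $\one$ to $N$. We use the same notation for an object of $\cD(N)$ and its image, and we call the images of its morphisms diagrammatic as well.

\begin{lem} \label{lem:L}
The category $\cL(\chi)$ is a simple module category, and the image $v$ of $\one$ satisfies $\End v = \kk$. If $\chi$ is rational, then $\cL(\chi)$ is Hom-finite.
\end{lem}

\begin{proof}
Cyclicity shows that $\cN_\chi$ is stable under composition. It is stable under tensoring on the left because $\cl_{YX}(a'(1_Y \otimes a)) = \cl_X(\cl_Y(a')a)$. Also $\cN_\chi(\one,\one) = \ker \chi$, so $\End v = \kk$. A nonzero ideal contains the class of some $a \notin \cN_\chi$. It then contains every $\cl_X(a'a)$, and one of these is a nonzero multiple of $1_v$. So it is the whole category.

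Suppose $m(u)\chi(u)$ is a polynomial, with $m$ a monic polynomial. By \eqref{eq:bubble} and Lemma~\ref{lem:span}, $m(x) \in \cN_\chi(\up,\up)$. Hence $\End(\up^n v)$ is a quotient of the degenerate affine Hecke algebra in which $m(x_1)=0$, and so it is finite dimensional. By Lemma~\ref{lem:span} and adjunction, all morphism spaces are finite dimensional.
\end{proof}

\subsection{The Kac--Moody action}

For the rest of this section, $\cC$ is a Hom-finite module category generated by one object. It is a Krull--Schmidt category, so its objects are determined by their classes in the split Grothendieck group $K_0(\cC)$.

Let $M$ be indecomposable, and let $R$ be the image of $\End \one$ in $\End M$. This is a finite-dimensional commutative local algebra, with maximal ideal $\mathfrak{m}$. Let $m(u) \in \kk[u]$ be the minimal polynomial of $x$ on $\up M$. Since $\cl(x^a m(x))$ vanishes on $M$ for all $a \ge 0$, the image of $\OO(u)$ in $R((u^{-1}))$ has the form
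\begin{equation} \label{eq:rational}
  \OO_M(u) = q(u)/m(u), \qquad q \in R[u] \text{ monic}.
\end{equation}
Its reduction modulo $\mathfrak{m}$ is a monic rational function $\prod_i (u-i)^{\lambda_i}$ of degree $k$. We call it the \emph{weight} of $M$, and write it additively as $\lambda = \sum_i \lambda_i \varpi_i$. Let $\cC_\lambda$ consist of the direct sums of indecomposables of weight $\lambda$. Since bubbles act naturally, there are no nonzero morphisms between objects of different weights.

Put $\alpha_i = 2\varpi_i - \varpi_{i-1} - \varpi_{i+1}$, so that $r_i\lambda = \lambda - \lambda_i\alpha_i$. The $\alpha_i$ are linearly independent. They are the simple roots of a direct sum $\mathfrak{g}$ of copies of $\mathfrak{sl}_\infty$, with Weyl group $W$. For a finite set $J \subseteq \kk$, the corresponding subalgebra $\mathfrak{g}_J$ is finite dimensional and semisimple.

Let $\up_i$ and $\dn_i$ be the generalized $i$-eigenspaces of the dot on the functors $\up$ and $\dn$. Since dots slide over cups and caps, these restrict to adjunctions between $\up_i$ and $\dn_i$ in both directions. We use the following part of the main theorem of \cite{BSW20}.

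\begin{prop}[{\cite[Th.~A and \S4]{BSW20}}] \label{prop:KM}
\leavevmode
\begin{enumerate}
  \item We have $\up_i \cC_\lambda \subseteq \cC_{\lambda+\alpha_i}$ and $\dn_i \cC_\lambda \subseteq \cC_{\lambda-\alpha_i}$.
  \item \label{item:commute} For $N \in \cC_\lambda$ and $i \ne j$, we have $\up_i\dn_j N \cong \dn_j\up_i N$. Moreover, $\up_i\dn_i N \cong \dn_i\up_i N \oplus N^{\oplus \lambda_i}$ if $\lambda_i \ge 0$, and $\up_i\dn_i N \oplus N^{\oplus(-\lambda_i)} \cong \dn_i\up_i N$ if $\lambda_i \le 0$.
  \item These functors make $\Q \otimes K_0(\cC)$ an integrable $\mathfrak{g}$-module.
\end{enumerate}
\end{prop}

The theorem in \cite{BSW20} is stated for Schurian categories. We apply it to the category of locally finite-dimensional $\cC$-modules, whose finitely generated projectives form $\cC$. Integrability comes from the nil-Hecke actions on $\up_i^n$ and $\dn_i^n$, in which the dots are nilpotent on each object.

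A \emph{$J$-word} is a composite $w$ of functors $\up_i$, $\dn_i$ with $i \in J$. Its adjoint $w^*$ is again a $J$-word, and the restricted cups and caps define a closure $\cl_w \colon \End(wN) \to \End N$. The object $wN$ is cut out of some $XN$ by a diagrammatic idempotent, and $\cl_w$ is the restriction of $\cl_X$. So \eqref{eq:cyclic} holds for words. Applying Proposition~\ref{prop:KM}\ref{item:commute} to the category $\cD(N)$ gives the following, for $N$ indecomposable.
\begin{equation} \label{eq:order}
  \parbox{0.85\textwidth}{\emph{For a $J$-word $w$, the object $wN$ is a summand, by diagrammatic morphisms, of a direct sum of objects $w_-w_+N$ of the same weight. Here $w_+$ is a word in the $\up_i$ and $w_-$ is a word in the $\dn_i$, with $i \in J$.}}
\end{equation}

Set $(\lambda,\alpha_i) = \lambda_i$. On each coset of the root lattice, define an integer-valued \emph{norm}, up to an additive constant, by
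\[
  \|\lambda+\beta\| - \|\lambda\| = (\lambda,\beta) + \tfrac{1}{2}(\beta,\beta), \qquad \beta \in \textstyle\sum_i \Z\alpha_i.
\]
The norm is $W$-invariant, and $\|\lambda+\alpha_i\| - \|\lambda\| = \lambda_i + 1$.

\subsection{Nested circles}

For a word $e = \up_{i_n} \dotsm \up_{i_1}$, put $\beta_e = \alpha_{i_1} + \dotsb + \alpha_{i_n}$. Let $z_e$ be the natural endomorphism of the identity functor whose value at $M$ is $\cl_e(1_{eM})$. Its diagram consists of $n$ nested circles.

\begin{lem} \label{lem:vanish}
Let $M$ be indecomposable of weight $\mu$. There is an integer $d(M) \ge 0$ such that $z_e$ vanishes on $M$ whenever $\|\mu+\beta_e\| - \|\mu\| > d(M)$. If $\End M = \kk$, we may take $d(M)=0$.
\end{lem}

\begin{proof}
In the notation of \eqref{eq:rational}, let $D = \deg q$, and let $c$ be minimal with $\mathfrak{m}^{c+1}=0$. We claim that $d(M) = cD$ works.

Put $M_a = \up_{i_a} \dotsm \up_{i_1} M$ and $y_a = x_a - i_a$. For sufficiently large $L$, the algebra $A_a = R[y_1,\dotsc,y_a]/(y_1^L,\dotsc,y_a^L)$ acts on $M_a$. By \eqref{eq:slide}, the series $\OO(u)$ acts on $M_a$ as the expansion at infinity of
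\[
  \OO_a(u) = \OO_M(u) \prod_{b=1}^a \frac{(u-x_b)^2}{(u-x_b-1)(u-x_b+1)} \in A_a \otimes \kk(u).
\]
We first show that, for $p \in A_{a-1}[t]$,
\begin{equation} \label{eq:residue}
  \cl_{\up_{i_a}} \big( p(y_a) \big) = \operatorname{Res}_{t=0}\, p(t)\, \OO_{a-1}(i_a+t).
\end{equation}
Choose $\pi \in \kk[u]$ that equals $1$ to high order at $i_a$, and that vanishes to high order at the other eigenvalues of $x$ on $\up M_{a-1}$ and at the other poles of $\OO_{a-1}$. Then $\pi(x)$ is the projection onto $M_a$. By \eqref{eq:bubble}, the left side of \eqref{eq:residue} is the coefficient of $u^{-1}$ at infinity in $\pi(u) p(u-i_a) \OO_{a-1}(u)$. This is the sum of the finite residues, and only the one at $i_a$ survives.

Now give $A_{a}$ and $A_{a-1}((t))$ the decreasing multiplicative filtrations by \emph{order} in which $t$ and the $y_b$ have order $1$, and elements of $\mathfrak{m}^j$ have order at least $jD$. Let $\bar q \in \kk[u]$ be the reduction of $q$. Then
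\[
  \OO_M = \frac{\bar q}{m} \left( 1 + \frac{q - \bar q}{\bar q} \right).
\]
At $u = i_a + t$, the first factor has order $\mu_{i_a}$. The second has order at least $0$, since $q - \bar q \in \mathfrak{m}[u]$ and $\deg \bar q = D$.

Next consider the factor indexed by $b<a$ in $\OO_{a-1}(i_a+t)$. It is the product of a power series in $t$ and $y_b$ with $(t-y_b)^{(\alpha_{i_b},\alpha_{i_a})}$. Since $(t-y_b)^{-1} = \sum_{j \ge 0} y_b^j t^{-j-1}$, it has order at least $(\alpha_{i_b},\alpha_{i_a})$. Taking the residue adds $1$ to the order. So the operation \eqref{eq:residue} raises the order by at least
\[
  1 + \mu_{i_a} + \sum_{b<a} (\alpha_{i_b},\alpha_{i_a}).
\]
Summing over $a$, we see that $z_e$ acts on $M$ by an element of $R$ of order at least $(\mu,\beta_e) + \frac12(\beta_e,\beta_e)$. An element of $R$ of order greater than $cD$ is zero.
\end{proof}

\begin{lem} \label{lem:nonvanish}
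Let $M$ be indecomposable of weight $\mu$. Suppose that $M$ is a summand of $wN_0$ for some word $w$ and some $N_0 \in \cC_\nu$. Then there is a word $e$ in the $\up_i$ such that $\|\mu+\beta_e\| \ge \|\nu\|$ and $z_e$ does not vanish on $M$.
\end{lem}

\begin{proof}
Choose a finite set $J$ such that $w$ is a $J$-word. Let $S$ be the set of weights $\lambda$ such that $M$ is a summand of $w'N$ for some $J$-word $w'$ and some $N \in \cC_\lambda$. It contains $\nu$. By adjunction, each $\lambda \in S$ is a weight of the finite-dimensional module $U(\mathfrak{g}_J)[M]$. So $S$ is finite.

Suppose $N \in \cC_\lambda$, with $\lambda_i = -n < 0$. In $\Q \otimes K_0(\cC)$, we have the $\mathfrak{sl}_2$ identity
\[
  \dn_i^{(n)} \up_i^{(n)} [N] = \sum_{j=0}^n \binom{n}{j} \up_i^{(j)} \dn_i^{(j)} [N]
\]
for divided powers. It shows that $N$ is a summand of $\dn_i^n\up_i^n N$. Hence $\lambda \in S$ and $i \in J$ imply $r_i\lambda = \lambda + n\alpha_i \in S$. We can therefore choose $\lambda \in S$ of maximal norm such that $\lambda_i \ge 0$ for all $i \in J$. Choose an indecomposable $N \in \cC_\lambda$ as in the definition of $S$.

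Call an object \emph{higher} if it is a summand of a direct sum of objects $w'\up_i N$, with $w'$ a $J$-word and $i \in J$. Since $\|\lambda+\alpha_i\| > \|\lambda\|$, the object $M$ is not higher. Higher objects are preserved by $J$-words, so $N$ is not higher either. Write $\equiv$ for congruence modulo morphisms that factor through higher objects. Closure along a $J$-word respects this congruence, and any endomorphism of $N$ congruent to zero lies in $\rad \End N$.

By \eqref{eq:order}, $M$ is a summand of some $w_-w_+N$, and $w_+$ must be empty. Put $e = w_-^*$, so that $\mu + \beta_e = \lambda$. Let $\epsilon \in \End(e^*N)$ be an idempotent with image $M$, and put $\varphi = e(\epsilon) \in \End(ee^*N)$. Closing the strands of $e$ first gives
\begin{equation} \label{eq:twoways}
  \cl_{ee^*}(\varphi) = \cl_{e^*}(\epsilon z_e).
\end{equation}
If $z_e$ vanished on $M$, the right side would be zero. We will show that the left side is invertible.

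By \eqref{eq:order} again, there are diagrammatic morphisms $p_j \colon N \to ee^*N$ and $q_j \colon ee^*N \to N$ with $\sum_j p_jq_j \equiv 1$. By \eqref{eq:cyclic},
\[
  \cl_{ee^*}(\varphi) \equiv \sum_j q_j \varphi p_j.
\]
The right side is the trace of the matrix $(q_j \varphi p_l)_{j,l}$, which is idempotent over the local ring $(\End N)/{\equiv}$.

This matrix is nonzero. Otherwise $\varphi \equiv 0$, so $eM$ would be higher. But the counit $e^*eM \to M$ splits, because $M$ is a summand of $e^*N$, and so $M$ would be higher. The matrix therefore has positive rank modulo the radical, and its trace modulo the radical is that rank. Since $\kk$ has characteristic zero, the left side of \eqref{eq:twoways} is invertible.
\end{proof}

\begin{prop} \label{prop:bound}
Suppose $\cC$ is simple, and let $M$ be indecomposable of weight $\mu$. Every weight $\nu$ with $\cC_\nu \ne 0$ lies in the coset of $\mu$, and $\|\nu\| \le \|\mu\| + d(M)$.
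\end{prop}

\begin{proof}
Let $N_0 \in \cC_\nu$ be nonzero. The morphisms that factor through direct sums of objects $XN_0$ form a nonzero ideal, which must contain $1_M$. So $M$ is a summand of $wN_0$ for some word $w$. Now apply Lemmas~\ref{lem:vanish} and~\ref{lem:nonvanish}.
\end{proof}

\section{Proofs of theorems} \label{sec:proofs}

\subsection{Proof of Theorem~\ref{theo:ideals}}

By the isomorphism $\Heis_{F,k} \cong \Heis_{F^{\mathrm{op}},-k}^{\mathrm{op}}$ of \cite[Lem.~2.1]{Sav19}, we may assume $k<0$. We use the notation of \S\ref{subsec:group}.

Since $G$ is commutative, the quotient $G/H$ is the affine group scheme with coordinate ring $\Lambda^H$, and $G \to G/H$ is a faithfully flat $H$-torsor \cite[Ch.~14--17]{Wat79}. By faithfully flat descent, $\mathfrak{b} \mapsto \mathfrak{b}^H$ is a bijection from the $H$-stable ideals of $\Lambda$ to the ideals of $\Lambda^H$. Its inverse is $\mathfrak{a} \mapsto \mathfrak{a}\Lambda$, and $(\Lambda/\mathfrak{b})^H = \Lambda^H/\mathfrak{b}^H$.

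By Lemma~\ref{lem:stable}, $\End \one$ is such a quotient $\Lambda/\mathfrak{b}$, and its invariants are $Z$. So extension and contraction are inverse bijections between the ideals of $Z$ and the $H$-stable ideals of $\End \one$.

If $\cI$ is a tensor ideal, then $\cI(\one,\one)$ is $H$-stable, and so it is generated by $\cI \cap Z$. By Proposition~\ref{prop:coefficients}, the same is true of $\cI$. Conversely, let $\mathfrak{a}$ be an ideal of $Z$. Since its elements are central, the spaces $\mathfrak{a}\Hom(X,Y)$ form a tensor ideal. This ideal meets $Z$ in $(\mathfrak{a}\End \one) \cap Z = \mathfrak{a}$.

For Corollary~\ref{cor:kernel}, the kernel of the action is a tensor ideal whose intersection with $Z$ is $\ker \zeta$. \qed

\subsection{Proof of Theorem~\ref{theo:center}}

The basis theorem of \cite{BSW21} says in particular that $\Lambda \to \End \one$ is an isomorphism. So $Z = \Lambda^H$.

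In characteristic zero, the logarithm identifies $G$ with the additive group $u^{-1}Z(F)[[u^{-1}]]$, whose closed subgroup schemes are its closed linear subspaces. Hence $\log H$ is the closed span of the coefficients of $\log g$ with respect to a basis of $Z(F)[x]$. The coefficient of $x^j$ in $\log g$ is
\[
  -(j+1)\, \theta\, u^{-j-2} + (\text{lower powers of } u),
\]
and all of its terms have first tensor factor in the ideal $h(F)$. Since the contractions of $\theta$ span $h(F)$, we obtain $\log H = u^{-2}h(F)[[u^{-1}]]$. Therefore
\[
  H = 1 + u^{-2}h(F)[[u^{-1}]].
\]
Two points of $G$ lie in the same coset exactly when their coefficients of $u^{-1}$ agree and their remaining coefficients agree modulo $h(F)$. The orthogonal complement of $h(F)$ under the trace form is $\ker h$. So the listed bubbles are free coordinates on $G/H$. \qed

\subsection{Proof of Theorem~\ref{theo:zero}}

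For $k \ne 0$, Theorem~\ref{theo:center} and its reflection give $Z = \kk[O_1]$, and the result follows from Theorem~\ref{theo:ideals}.

Let $k=0$. The dotless diagrams are the image of the oriented Brauer category $\mathcal{OB}(\delta)$, which is symmetric monoidal. We claim that every tensor ideal $\cI$ of $\Heis_0(\delta)$ is generated by its dotless elements. The argument is a version of polarization and restitution in invariant theory.

Let $\sigma_X \colon X\up \to \up X$ be the symmetry. For $\varphi \colon X \to Y$ and $\psi \colon \up X \to \up Y$, put
\[
  \partial\varphi = \sigma_Y (\varphi \otimes 1_\up) \sigma_X^{-1} - 1_\up \otimes \varphi,
  \qquad
  \kappa\psi = \cl \big( (x \otimes 1_Y) \psi \big).
\]
Both operations preserve tensor ideals. Call a morphism $1_X \otimes x$ a \emph{right dot}. Dots slide through crossings modulo dotless terms. So a diagram with at most $d$ dots is a linear combination of composites of dotless morphisms and at most $d$ right dots.

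The map $\varphi \mapsto \sigma_Y(\varphi \otimes 1_\up)\sigma_X^{-1}$ respects composition. It equals $1_\up \otimes \varphi$ when $\varphi$ is dotless. Since $x \otimes 1 = s(1 \otimes x)s + s$, it equals $1_\up \otimes \varphi + \Omega$ when $\varphi$ is a right dot, where $\Omega$ transposes the leftmost and rightmost strands. Moreover, $\kappa\Omega$ equals that right dot modulo dotless terms.

Say that a morphism has degree at most $d$ if it is a linear combination of diagrams with at most $d$ dots. If $\varphi$ has degree at most $d$, with $d \ge 1$, the above shows that $\partial\varphi$ and $\varphi - \frac{1}{d}\kappa\partial\varphi$ have degree at most $d-1$. If $\varphi \in \cI$, then both lie in $\cI$. The claim follows by induction on $d$.

Thus $\cI$ is determined by its preimage in $\mathcal{OB}(\delta)$. If $\delta \notin \Z$, the Karoubi envelope of $\mathcal{OB}(\delta)$ is semisimple \cite{Del07}, and there are no nonzero proper tensor ideals. If $\delta \in \Z$, Coulembier \cite{Cou18} proved that the nonzero proper tensor ideals of $\mathcal{OB}(\delta)$ are the kernels of the functors to representations of $\mathfrak{gl}(m|n)$, $m-n=\delta$, and that these form a strictly decreasing chain. They are the preimages of the kernels in the statement. \qed

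\subsection{Proof of Theorem~\ref{theo:simples}}

By Lemma~\ref{lem:L}, each $\cL(\chi)$ in the statement is simple and Hom-finite. Conversely, let $\cC$ be simple and Hom-finite. By Proposition~\ref{prop:bound}, it has a weight $\lambda$ of maximal norm. Let $v \in \cC_\lambda$ be indecomposable. We show that $\cC \simeq \cL(\lambda)$.

For a finite set $J$, consider the finite-dimensional module
\[
  V_J = U(\mathfrak{g}_J)[v] \subseteq \Q \otimes K_0(\cD(v)).
\]
Its weights are weights of $\cC$, so $\lambda$ has maximal norm among them. Each irreducible summand of $V_J$ has $\lambda$ as a weight, and hence as an extremal weight. Since $V_J$ is generated by a single vector of weight $\lambda$, it is irreducible, and its $\lambda$-weight space is spanned by $[v]$.

Therefore any word of weight zero sends $v$ to a direct sum of copies of $v$ in $\cD(v)$. It follows that, for each object $X$ of $\Heis_k$, the projection of $Xv$ onto its component of weight $\lambda$ has the form $\sum_j p_jq_j$. Here $p_j \colon v \to Xv$ and $q_j \colon Xv \to v$ are diagrammatic.

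Let $\varphi \in \rad \End_\cC v$. For any $a \colon Xv \to v$ and $b \colon v \to Xv$ in $\cC$, naturality of the $p_j$ gives
\[
  a\, X(\varphi)\, b = \sum_j (a p_j)\, \varphi\, (q_j b) \in \rad \End_\cC v.
\]
So the ideal generated by $\varphi$ is proper, and $\varphi = 0$ by simplicity. Thus $\End_\cC v = \kk$, and each $\Hom_\cC(v,Xv)$ is spanned by the $p_j$. By adjunction, the faithful functor $\cD(v) \to \cC$ is full. It is an equivalence, since $v$ generates $\cC$.

A morphism of $\Heis_k$ that vanishes at $v$ lies in $\cN_\lambda$, because $\End \one$ acts on $v$ by the character $\lambda$. So $\cN_\lambda$ defines a proper ideal of $\cD(v)$, which is zero by simplicity. Hence $\cC \simeq \cL(\lambda)$.

We have shown that $\cC \simeq \cL(\chi)$ whenever $\chi$ is a weight of $\cC$ of maximal norm. Conversely, if $\cC \simeq \cL(\chi)$, then $\cC$ has an object $M$ of weight $\chi$ with $\End M = \kk$. Since $d(M)=0$, Proposition~\ref{prop:bound} shows that $\chi$ has maximal norm.

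It remains to check that the weights of maximal norm form the single orbit $W\lambda$. They form a $W$-stable set by integrability. Every weight of $\cC$ is a weight of $V_J$ for some $J$, and the weights of maximal norm in the irreducible module $V_J$ are conjugate to $\lambda$. This proves the theorem.

For Corollary~\ref{cor:factors}, an ideal of the subcategory generated by $M$ is proper exactly when its intersection with $\End M$ lies in the radical. So the sum of all proper ideals is proper. The quotient by it is simple and Hom-finite, and the theorem applies. \qed

\end{document}
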